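\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\Abs{\lVert}{\rVert}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\DeclarePairedDelimiter\bra{\langle}{\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\adv}[1]{\Abs{#1}_{\mathrm{adv}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Tight Query Complexity of Trace Distance and Fidelity Estimations\\ for Low-Rank Quantum States}
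\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of comparing two quantum states of rank at most $r$, given circuits that prepare their purifications. Estimating their trace distance or their (square root) fidelity to within additive error $\eps$ takes $\Theta(r/\eps)$ queries. A bound tight up to a constant factor was previously known only when a state is pure. For general $r$, the best upper and lower bounds both lost logarithmic factors, and we remove both losses. For trace distance, it is enough that one of the two states is close to rank $r$. The upper bound comes from a solution to the adversary bound built from tensor powers of a state that encodes resolvents. The lower bound comes from an adversary operator indexed by Young diagrams.
\end{abstract}

\tableofcontents

\section{Introduction}

The closeness of two quantum states $\rho$ and $\sigma$ is usually quantified by their trace distance or their square root fidelity (cf.\ \cite{NC10}),
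\begin{equation}
\T(\rho,\sigma)=\tfrac12\Abs{\rho-\sigma}_1,\qquad \F(\rho,\sigma)=\Abs{\sqrt\rho\sqrt\sigma}_1 .
\end{equation}
When the states are produced by quantum circuits, the natural cost of estimating these quantities is the number of calls to the circuits. For pure states, Wang \cite{Wan24} showed that $\Theta(1/\eps)$ calls are necessary and sufficient for additive error $\eps$. We prove the corresponding statement for every rank.

\subsection{Related Work}

\paragraph{Pure states.}
The $\Theta(1/\eps)$ bound of \cite{Wan24} remains valid if only one of the two states is pure. This was shown for fidelity in \cite{FW25,LW26} and for trace distance in \cite{LWY26}.

\paragraph{Upper bounds for rank $r$.}
For trace distance, the query complexity was reduced from $\widetilde O(r^5/\eps^6)$ \cite{WGL+24} to $O(r\eps^{-2}\log(1/\eps))$ \cite{WZ24}, and recently by Patel \cite{Pat26} to $\widetilde O(r/\eps)$.\footnote{$\widetilde O$ and $\widetilde\Omega$ hide polylogarithmic factors.} Patel's algorithm only needs one of the states, not specified in advance, to be $O(\eps)$-close to rank $r$. For fidelity, $\widetilde O(r/\eps^2)$ queries were shown to suffice in \cite{UNWT25}. If both states have rank at most $r$, then \cite{Pat26} and the reduction recalled in \cref{sec:fi} give $\widetilde O(r/\eps)$.

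\paragraph{Lower bounds for rank $r$.}
Sample-to-query lifting turns a sample lower bound into its square root as a query lower bound. It gave $\Omega(\sqrt r/\eps)$ in \cite{CWZ25}. Wang \cite{Wan26} improved this to
\begin{equation}\label{eq:prior}
\Omega\Big(\frac{r}{\eps\log r+\eps^2\log^2 r}\Big)
\end{equation}
for trace distance, and to $\widetilde\Omega(r/\eps)$ for fidelity. Chen, Gao and Wang \cite{CGW26} then proved that the sample complexity of trace distance estimation is of the order of the square of \eqref{eq:prior}. Lifting therefore cannot improve \eqref{eq:prior}, and it remained open whether query algorithms can also save logarithmic factors.

\subsection{Main Results}

Let $\tau_r(\rho)$ be the sum of the eigenvalues of $\rho$ other than the $r$ largest. Thus $\tau_r(\rho)=0$ exactly when $\rho$ has rank at most $r$.

\begin{theorem}[Optimal low-rank trace distance and square root fidelity estimations]\label{thm:main}
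Let $r\ge1$ and $\eps\in(0,1)$. Consider estimation to within additive error $\eps$ with probability at least $2/3$.
\begin{itemize}
\item \textbf{Upper Bounds} (\cref{thm:td,thm:fi}): $O(r/\eps)$ queries suffice for $\T(\rho,\sigma)$ if $\min\{\tau_r(\rho),\tau_r(\sigma)\}\le\eps/8$, and for $\F(\rho,\sigma)$ if $\max\{\tau_r(\rho),\tau_r(\sigma)\}\le\eps$.
\item \textbf{Lower Bounds} (\cref{thm:lower}): For $\eps\le1/3000$, each task needs $\Omega(r/\eps)$ queries, even if both states have rank at most $r$ and $\sigma$ is known.
\end{itemize}
All implied constants are absolute.
\end{theorem}

The case $r=1$ recovers the main theorem of \cite{Wan24}. The hard instances have dimension at most $2r$, so for arbitrary $d$-dimensional states both query complexities are $\Theta(d/\eps)$. \cref{tab:cmp} gives a comparison.

\begin{table}[!htp]
\centering
\caption{Query complexity for two states of rank at most $r$.}\label{tab:cmp}
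\begin{tabular}{ccc}
\toprule
Bounds & Trace Distance & Square Root Fidelity\\ \midrule
Pure states & $\Theta(1/\eps)$ \cite{Wan24} & $\Theta(1/\eps)$ \cite{Wan24}\\
Previous upper bound & $\widetilde O(r/\eps)$ \cite{Pat26} & $\widetilde O(r/\eps)$, implied by \cite{Pat26}\\
Previous lower bound & \cref{eq:prior} \cite{Wan26} & $\widetilde\Omega(r/\eps)$ \cite{Wan26}\\ \midrule
This work & $\Theta(r/\eps)$ & $\Theta(r/\eps)$\\ \bottomrule
\end{tabular}
\end{table}

\subsection{Applications}

The least error probability in discriminating two equally likely states is $(1-\T(\rho,\sigma))/2$. By \cref{thm:main}, estimating it for rank-$r$ states takes $\Theta(r/\eps)$ queries.

Our hard instances also differ in von Neumann entropy. They show that estimating the entropy of a $d$-dimensional state to a small constant error needs $\Omega(d)$ queries (\cref{cor:entropy}). This was known up to logarithmic factors; see \cite[Table 1]{HLZ+26}.

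\subsection{Techniques}

\subsubsection{Upper Bounds}

As in \cite{Pat26}, we interpolate between $-\sigma$ and $\rho-\sigma$ along $H_s=s\rho-\sigma$. By the spectral averaging formula of Birman and Solomyak \cite{BS75}, the spectral distribution of $H_s$ in the state $\rho$, averaged over $s\in[0,1]$, has density at most $r$ when $\rho$ has rank $r$. Its mass on the positive axis is $\T(\rho,\sigma)$. It therefore suffices to resolve eigenvalues down to the scale $\eps/r$.

The algorithm of \cite{Pat26} estimates the contributions of the scales separately. We treat them together in one solution to the adversary bound for state generation \cite{LMR+11,Bel15}. We encode the resolvents of $H_s$ at all scales in a unit vector $\varphi$, and generate a phase state for the estimate \emph{together with $N\approx1/\eps$ copies of $\varphi$}. The copies are never measured. They allow us to symmetrize the adversary vectors, which shrinks their dominant part by a factor $\sqrt N$ (\cref{lem:power}). The remaining part is a total derivative in $s$, so it is bounded by a constant. The same symmetrization makes the copies cheap to generate. All integrals over scales converge, and no logarithm arises.

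\subsubsection{Lower Bounds}

We compare a Haar-random state in $\C^d\otimes\C^d$ with a random maximally entangled state of Schmidt rank $d/2$. Their purities agree to leading order, but their sums of Schmidt coefficients differ by a constant factor. Moment-matched random ensembles were used for sample lower bounds in \cite{FOW26,Wan26}. We instead apply the adversary method \cite{HLS07,Bel15} directly.

The state of an algorithm is a function of the unknown amplitudes. One query moves it out of the space of polynomials in the amplitudes (without their conjugates) by only $O(1/d)$. Inside that space, a query adds or removes a box of a Young diagram. The two ensembles give nearly equal amplitudes to such a step, unless the box is far from the diagonal. Our adversary operator identifies the two polynomial spaces, with a weight that decreases with the size of the diagram and with its squared contents. Slowly decreasing weights on irreducible representations were used for state-generating oracles by Belovs and Rosmanis \cite{BR20}.

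\subsection{Discussion}

\cref{thm:main} shows that the logarithmic savings available with samples \cite{CGW26} have no counterpart for queries. Our upper bounds concern queries only: the input-independent unitaries come from a Gram matrix argument, and we do not claim that they have small circuits. Our fidelity bound assumes that both states have small approximate rank, whereas \cite{UNWT25} needs only one low-rank state.

\subsection{Organization of This Paper}

\cref{sec:model} fixes the model. \cref{sec:tool} develops the algorithmic tool, and \cref{sec:upper} applies it to trace distance and fidelity. \cref{sec:lower} proves the lower bounds and can be read independently of \cref{sec:tool,sec:upper}.

\section{Quantum Query Model}\label{sec:model}

We use purified query access \cite{GL20}. We are given unitaries on registers of known dimensions such that
\begin{equation}
U_\rho\ket0=\sum_{i,e}A_{ie}\ket i\ket e,\qquad U_\sigma\ket0=\sum_{i,e}B_{ie}\ket i\ket e,\qquad \rho=AA^\dag,\quad \sigma=BB^\dag .
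\end{equation}
A query is a call to one of them, its inverse, or a controlled version. Other unitaries are free. We identify bipartite vectors with matrices, so $\ip XY=\tr(X^\dag Y)$, and $\Abs X_2$ is the Frobenius norm. Inner products are antilinear in the first argument.

An input $x$ is described by the block matrix $Z_x=[A_x\ B_x]$, an element of a fixed matrix space $\mathcal M$. Put $\ket{\psi_x}=Z_x/\sqrt2$, and adjoin a unit vector $\ket\bot$ orthogonal to $\mathcal M$. The reflection
\begin{equation}
R_x=I-(\ket\bot-\ket{\psi_x})(\bra\bot-\bra{\psi_x})
\end{equation}
exchanges $\ket\bot$ and $\ket{\psi_x}$. It and its controlled version cost $O(1)$ queries. Our algorithms access the input only through $R_x$.

In \cref{sec:tool,sec:upper} we assume that the set $\mathcal X$ of inputs is finite. This loses nothing. The query bounds do not depend on $\mathcal X$, each promise set is compact, and both $R_x$ and the estimated quantities are continuous in $Z_x$. An algorithm for a sufficiently fine net thus works on the whole promise set, with an arbitrarily small loss in accuracy and success probability. Our constants leave room for this loss. Since $\mathcal X$ is finite, the Hilbert spaces below can always be replaced by finite-dimensional subspaces.

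\section{Estimation by State Generation}\label{sec:tool}

\subsection{The Adversary Norm}

A \emph{kernel} is a function $\kappa\colon\mathcal X\times\mathcal X\to\C$. Products of kernels are pointwise, and $\kappa^*(x,y)=\overline{\kappa(y,x)}$. Write $\Delta=Z_x-Z_y$. Let $\adv\kappa$ be the infimum of $\max_x\Abs{p_x}\cdot\max_y\Abs{q_y}$ over Hilbert spaces $\mathcal W$ and vectors $p_x\in\mathcal M\otimes\mathcal W$, $q_y\in\mathcal W$ such that
\begin{equation}
\kappa(x,y)=\ip{p_x}{\Delta\otimes q_y}.
\end{equation}
This is a relative $\gamma_2$ norm in the sense of \cite{Bel15}. Taking direct sums (after rescaling) and tensor products gives
\begin{equation}\label{eq:rules}
\adv{\kappa+\kappa'}\le\adv\kappa+\adv{\kappa'},\qquad
\adv{\kappa\cdot\ip{u_x}{u'_y}}\le\adv\kappa\,\max_x\Abs{u_x}\max_y\Abs{u'_y}.
\end{equation}
Also, the kernel $\ip{g_x}{A_x-A_y}$ has norm at most $\max_x\Abs{g_x}_2$.

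The next lemma is a form of the known upper bound for state conversion \cite{LMR+11,Bel15}. We include a proof, following Belovs and Yolcu \cite{BY23}.

\begin{lemma}[State generation]\label{lem:gen}
Let $\chi_x$ be unit vectors with $1-\ip{\chi_x}{\chi_y}=(\kappa+\kappa^*)(x,y)$. Then $O(1+\adv\kappa)$ queries suffice to prepare a state within distance $1/100$ of $\chi_x$ tensored with a fixed state.
\end{lemma}
\begin{proof}
Write $R_x$ also for $R_x\otimes I$. Since $(R_x-R_y)\ket\bot=\Delta/\sqrt2$, we have $\kappa(x,y)=\ip{p_x}{(R_x-R_y)b_y}$ for vectors with $\Abs{p_x}^2,\Abs{b_x}^2=O(1+\adv\kappa)$. Then $\kappa^*(x,y)=\ip{b_x}{(R_y-R_x)p_y}$. For $u_x^\pm=R_xp_x\pm b_x$, expanding gives
\[
\ip{u^\pm_x}{u^\pm_y}-\ip{R_xu_x^\pm}{R_yu_y^\pm}=E(x,y)\pm(\kappa+\kappa^*)(x,y),
\]
where $E$ does not depend on the sign. Since $R_x^2=I$, the vectors $v_x=(u_x^+\oplus R_xu_x^-)/\sqrt2$ satisfy
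\[
1+\ip{R_xv_x}{R_yv_y}=\ip{\chi_x}{\chi_y}+\ip{v_x}{v_y},\qquad \Abs{v_x}^2=\Abs{p_x}^2+\Abs{b_x}^2 .
\]
So for a fixed unit vector $\chi$ there is a unitary $V$, independent of $x$, with $V(\chi\oplus R_xv_x)=\chi_x\oplus v_x$.

Start from $m^{-1/2}(\chi\oplus\dots\oplus\chi\oplus v_x)$, with $m$ summands $\chi$. In step $j$, apply $R_x$ to the last summand, and then apply $V$ to the $j$-th and last summands. After $m$ steps the vector is $m^{-1/2}(\chi_x\oplus\dots\oplus\chi_x\oplus v_x)$. If we start with $0$ in place of $v_x$, the result is within $2\Abs{v_x}/\sqrt m$ of $m^{-1/2}(\chi_x\oplus\dots\oplus\chi_x\oplus0)$. Take $m=O(1+\adv\kappa)$ large enough.
\end{proof}

\subsection{The Algorithm}

Fix unit vectors $\varphi_x$, and let $k(x,y)=\ip{\varphi_x}{\varphi_y}$. Note that $k^*=k$.

\begin{lemma}[Tensor powers]\label{lem:power}
Let $\kappa(x,y)=\ip{p_x}{\Delta\otimes\varphi_y}$ and $w_x=(I\otimes\bra{\varphi_x})p_x\in\mathcal M$. For every $m\ge0$,
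\[
\adv{\kappa k^m}\le\max_x\Abs{w_x}_2+\frac{\max_x\Abs{p_x}}{\sqrt{m+1}} .
\]
\end{lemma}
\begin{proof}
Let $S$ project onto the symmetric subspace of $m+1$ copies of the space of $\varphi_x$. Then
\[
(\kappa k^m)(x,y)=\big\langle(I\otimes S)(p_x\otimes\varphi_x^{\otimes m}),\ \Delta\otimes\varphi_y^{\otimes(m+1)}\big\rangle .
\]
Write $p_x=w_x\otimes\varphi_x+p_x'$, where $(I\otimes\bra{\varphi_x})p'_x=0$. The first term is unchanged by symmetrization. The second becomes the average of $m+1$ mutually orthogonal vectors of norm $\Abs{p_x'}\le\Abs{p_x}$.
\end{proof}

\begin{theorem}[Estimation with auxiliary copies]\label{thm:tool}
Let $f_x\in[0,1]$, and suppose that
\[
1-k=\kappa_1+\kappa_1^*,\qquad f_x-f_y=(\kappa_2-\kappa_2^*)(x,y).
\]
For all $N\ge1$ and $\eps\in(0,1)$, one can estimate $f_x$ to within $\eps$ with probability at least $0.9$ using
\[
O\Big(1+\sum_{m<N}\adv{\kappa_1k^m}+\frac{\adv{\kappa_2k^N}}{\eps}\Big)\quad\text{queries.}
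\]
\end{theorem}
\begin{proof}
Let $\omega_x=M^{-1/2}\sum_{t<M}e^{itf_x}\ket t$. For a suitable $M=O(1/\eps)$, measuring $\omega_x$ in the Fourier basis gives $f_x$ to within $\eps$ with probability at least $0.99$ \cite[Section 5.2]{NC10}. We have
\[
1-\ip{\omega_x}{\omega_y}=(f_x-f_y)\,g(x,y),\qquad g(x,y)=\frac iM\sum_{t<M}\int_0^te^{-iuf_x}e^{iuf_y}\,du .
\]
Here $g^*=-g$, and $g$ is an inner product of two vectors of norm at most $\sqrt M$. For $\chi_x=\omega_x\otimes\varphi_x^{\otimes N}$,
\[
1-\ip{\chi_x}{\chi_y}=(1-k)\sum_{m<N}k^m+(f_x-f_y)\,g\,k^N=\kappa+\kappa^*,\qquad
\kappa=\sum_{m<N}\kappa_1k^m+\kappa_2k^Ng .
\]
Generate $\chi_x$ by \eqref{eq:rules} and \cref{lem:gen}, and measure its first register.
\end{proof}

The kernels in our applications come from perturbing a matrix that is quadratic in $Z_x$.

\begin{lemma}[Quadratic perturbations]\label{lem:quad}
Let $\Omega$ be a measure space. Let $C$ be a function on $\Omega$ whose values are real diagonal matrices of operator norm at most $1$, and let $H_x=Z_xCZ_x^\dag$. For square-integrable functions $c_x,a_x$ on $\Omega$, with values in matrices of the shape of $A_x$, define
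\[
\Lambda[c,a](x,y)=\int_\Omega\tr\big(c_x^\dag\,\Delta\,CZ_x^\dag\,a_y\big).
\]
Then
\begin{equation}\label{eq:split}
\int_\Omega\tr\big(c_x^\dag(H_x-H_y)a_y\big)=\big(\Lambda[c,a]-\Lambda[a,c]^*\big)(x,y).
\end{equation}
Moreover, $\Lambda[c,a](x,y)=\ip{p_x}{\Delta\otimes a_y}$ for vectors $p_x$ such that
\begin{equation}\label{eq:pw}
\Abs{p_x}\le\sqrt2\,\Abs{c_x}_{L^2},\qquad (I\otimes\bra{a_x})p_x=\int_\Omega c_xa_x^\dag Z_xC .
\end{equation}
\end{lemma}
\begin{proof}
\cref{eq:split} follows from $H_x-H_y=\Delta CZ_x^\dag+Z_yC\Delta^\dag$. Let $(i,e)$ index the entries of $\Delta$ and $(j,e')$ those of $a_y$. At each point of $\Omega$, set $(p_x)_{ie,\,je'}=(c_x)_{ie'}(Z_xC)_{je}$. The remaining claims follow by contracting indices and using $\Abs{Z_xC}_2\le\sqrt2$.
\end{proof}

\section{Low-Rank Closeness Estimations}\label{sec:upper}

\subsection{Trace Distance with a Designated Low-Rank State}

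Let $H_s=s\rho-\sigma=ZC_sZ^\dag$, where $C_s=\diag(sI,-I)$. The next lemma is the finite-dimensional spectral averaging formula \cite{BS75}.

\begin{lemma}[Spectral averaging]\label{lem:avg}
There is an integrable function $\xi\ge0$ with $\int_0^\infty\xi=\T(\rho,\sigma)$ such that
\[
\int_0^1\tr\big(\rho\,g(H_s)\big)\,ds=\int g\,\xi
\]
for all smooth $g$. For every bounded integrable $g$, we have $\abs{\int g\,\xi}\le r\Abs g_{L^1}+\tau_r(\rho)\Abs g_\infty$.
\end{lemma}
\begin{proof}
Let $n_H(t)$ count the eigenvalues of $H$ above $t$, and put $\xi=n_{H_1}-n_{H_0}$. If $G'=g$, then $\frac{d}{ds}\tr G(H_s)=\tr(\rho\,g(H_s))$ and $\tr G(H_1)-\tr G(H_0)=\int g\,\xi$. Since $H_0\le0$, the integral $\int_0^\infty\xi$ is the trace of the positive part of $\rho-\sigma$, which is $\T(\rho,\sigma)$.

Let $\rho'$ be the part of $\rho$ on its $r$ largest eigenvalues, and $H'=\rho'-\sigma$. By interlacing, $0\le n_{H'}-n_{H_0}\le r$. The function $n_{H_1}-n_{H'}$ is nonnegative and has integral $\tr(\rho-\rho')=\tau_r(\rho)$.
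\end{proof}

\begin{theorem}[Trace distance estimation, designated state]\label{thm:designated}
If $\tau_r(\rho)\le\eps$, then $O(r/\eps)$ queries suffice to estimate $\T(\rho,\sigma)$ to within $7\eps/8$ with probability at least $0.9$.
\end{theorem}
\begin{proof}
Put $\eta=\eps/(8r)$. We apply \cref{thm:tool} to a smoothed version of the trace distance.

\medskip\noindent\textbf{Step 1: smoothing.}
Define
\[
\theta(t)=\frac12+\frac1\pi\Big(2\arctan\frac t\eta-\arctan\frac t{2\eta}\Big),\qquad
f_x=\int_0^1\tr\big(\rho_x\,\theta(H_{x,s})\big)\,ds .
\]
The function $e(u)=2\arctan u-\arctan2u$ has derivative $6u^2/((1+u^2)(1+4u^2))$. Hence $0\le e(u)\le\min\{\pi/2,2u^3\}$ for $u\ge0$. For $t>0$ we have $1-\theta(t)=\theta(-t)=e(\eta/t)/\pi$. So $0\le\theta\le1$, and $\theta-1_{(0,\infty)}$ has supremum norm at most $1/2$ and $L^1$ norm at most $2\eta$. By \cref{lem:avg},
\begin{equation}\label{eq:bias}
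\abs{f_x-\T(\rho_x,\sigma_x)}\le2r\eta+\eps/2=3\eps/4 .
\end{equation}
Let $j(\mu)=2$ for $\eta\le\abs\mu<2\eta$, and $j(\mu)=1$ for $\abs\mu\ge2\eta$. Direct integration gives
\begin{equation}\label{eq:theta}
\theta(t)=\frac12+\frac1{2\pi}\int_{\abs\mu\ge\eta}\frac{j(\mu)}{t-i\mu}\,d\mu ,
\end{equation}
with a symmetric limit at infinity. Differences and derivatives of this integral converge absolutely.

\medskip\noindent\textbf{Step 2: the auxiliary state.}
Let $\Omega=[0,1]\times\{\mu\in\mathbb R:\abs\mu\ge\eta\}$, with the probability measure $v(\mu)\,ds\,d\mu$, where $v(\mu)=\sqrt\eta/(4\abs\mu^{3/2})$. Define functions of $(s,\mu)$ by
\[
G_x=(H_{x,s}-i\mu)^{-1},\qquad a_x=\mu\,G_xA_x,\qquad \varphi_x=a_x\oplus H_{x,s}G_xA_x .
\]
Since $G_x^\dag(\mu^2+H_{x,s}^2)G_x=I$, the function $\varphi_x$ is a unit vector in $L^2(\Omega)$. Applying \cref{lem:avg} to $\mu^2/(t^2+\mu^2)$ gives
\begin{equation}\label{eq:mass}
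\int_0^1\Abs{a_x(s,\mu)}_2^2\,ds\le\pi r\abs\mu+\eps\le12\,r\abs\mu\qquad(\abs\mu\ge\eta).
\end{equation}
As $a_y$ is a direct summand of $\varphi_y$, \cref{lem:power,lem:quad} give, for any $c$,
\begin{equation}\label{eq:master}
\adv{\Lambda[c,a]\,k^m}\le\max_x\Big\lVert\int_\Omega c_xa_x^\dag Z_xC_s\Big\rVert_2+\sqrt{\frac2{m+1}}\;\max_x\Abs{c_x}_{L^2}.
\end{equation}

\medskip\noindent\textbf{Step 3: the kernel $1-k$.}
We omit $s$ from the notation. The identity $(H_x+i\mu)(H_y-i\mu)=\mu^2+H_xH_y-i\mu(H_x-H_y)$ gives
\[
1-k(x,y)=1-\ip{A_x}{A_y}+\int_\Omega\tr\big(c_x^\dag(H_x-H_y)a_y\big),\qquad c_x=\frac i\mu\,a_x .
\]
Here $\Lambda[a,c]=-\Lambda[c,a]$. By \eqref{eq:split}, $1-k=\kappa_1+\kappa_1^*$ with
\[
\kappa_1=\tfrac12\ip{A_x}{A_x-A_y}+\Lambda[c,a].
\]
By \eqref{eq:mass},
\[
\Abs{c_x}_{L^2}^2\le12r\int_{\abs\mu\ge\eta}\frac{v(\mu)}{\abs\mu}\,d\mu=\frac{4r}\eta,\qquad
\Big\lVert\int_\Omega c_xa_x^\dag Z_xC_s\Big\rVert_2\le\sqrt2\int_\Omega\frac{\Abs{a_x}_2^2}{\abs\mu}\le12\sqrt2\,r .
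\]
Since $r/\eta=8r^2/\eps$, \cref{eq:master} yields
\begin{equation}\label{eq:k1}
\adv{\kappa_1k^m}=O\Big(r+\frac r{\sqrt{\eps(m+1)}}\Big).
\end{equation}

\medskip\noindent\textbf{Step 4: the kernel $f_x-f_y$.}
Let $g_x=\int_0^1\theta(H_{x,s})A_x\,ds$, so that $\Abs{g_x}_2\le1$. Then
\[
f_x-f_y=\ip{g_x}{A_x-A_y}+\ip{A_x-A_y}{g_y}+\int_0^1\tr\big(A_x^\dag(\theta(H_x)-\theta(H_y))A_y\big)\,ds .
\]
Use \eqref{eq:theta}, the identity $G_x-G_y=-G_x(H_x-H_y)G_y$, and $G_x(s,\mu)^\dag A_x=-a_x(s,-\mu)/\mu$. The last term becomes
\[
\int_\Omega\tr\big(c_x'^{\,\dag}(H_x-H_y)a_y\big),\qquad c'_x(s,\mu)=\frac{j(\mu)}{2\pi\mu^2v(\mu)}\,a_x(s,-\mu).
\]
Substituting $\mu\mapsto-\mu$ shows that $\Lambda[a,c']=\Lambda[c',a]$. By \eqref{eq:split}, $f_x-f_y=\kappa_2-\kappa_2^*$ with
\[
\kappa_2=\ip{g_x}{A_x-A_y}+\Lambda[c',a].
\]
By \eqref{eq:mass} and $j\le2$,
\[
\Abs{c'_x}_{L^2}^2\le\frac{12r}{\pi^2}\int_{\abs\mu\ge\eta}\frac{d\mu}{\abs\mu^3v(\mu)}=\frac{192\,r}{\pi^2\eta}.
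\]
For the other term of \eqref{eq:master}, observe that
\[
a_x(s,-\mu)\,a_x(s,\mu)^\dag=-\mu^2G_x(s,-\mu)\,\rho_x\,G_x(s,-\mu)=\mu^2\,\partial_sG_x(s,-\mu).
\]
Using \eqref{eq:theta} and integrating by parts in $s$,
\[
\int_\Omega c'_xa_x^\dag Z_xC_s=\int_0^1\big(\partial_s\theta(H_{x,s})\big)Z_xC_s\,ds
=\theta(H_{x,1})Z_xC_1-\theta(H_{x,0})Z_xC_0-[\,g_x\ \ 0\,].
\]
This matrix has Frobenius norm at most $\sqrt2+2$. Therefore
\begin{equation}\label{eq:k2}
\adv{\kappa_2k^N}=O\Big(1+\frac r{\sqrt{\eps N}}\Big).
\end{equation}

\medskip\noindent\textbf{Step 5: the query count.}
Take $N=\lceil1/\eps\rceil$. The sum of \eqref{eq:k1} over $m<N$ is $O(rN+r\sqrt{N/\eps})=O(r/\eps)$, and \eqref{eq:k2} is $O(r)$. So \cref{thm:tool} estimates $f_x$ to within $\eps/8$ with $O(r/\eps)$ queries. Together with \eqref{eq:bias}, this proves the theorem.
\end{proof}

\subsection{Trace Distance}

We now drop the assumption that we know which state has small approximate rank. A preliminary selection step also appears in \cite{Pat26}. The one below has no logarithmic overhead.

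\begin{lemma}[Selection]\label{lem:select}
Let $\delta\in(0,1)$, $\eta=\delta/r$ and $t_x=\tr\big(\eta\rho_x(\rho_x+\eta)^{-1}\big)$. Without any promise on the input, $O(r/\delta)$ queries suffice to estimate $\delta/(\delta+t_x)$ to within $0.05$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
On $\Omega=[\eta,\infty)$ with Lebesgue measure, let $b_x(\mu)=\sqrt\eta\,(\rho_x+\mu)^{-1}A_x$. Then $\Abs{b_x}_{L^2}^2=t_x$. Put $n_x=\sqrt{\delta+t_x}$ and $e_x(u)=\sqrt2\,n_xe^{-n_x^2u}\in L^2(0,\infty)$, so that $\ip{e_x}{e_y}=2n_xn_y/(n_x^2+n_y^2)$. The unit vectors $\chi_x=e_x\otimes(\sqrt\delta\oplus b_x)/n_x$ satisfy
\[
1-\ip{\chi_x}{\chi_y}=\frac{S+S^*}{n_x^2+n_y^2},\qquad S(x,y)=\ip{b_x}{b_x-b_y}.
\]
Let $c_x=(\rho_x+\mu)^{-1}b_x$ and $g_x=\eta(\rho_x+\eta)^{-1}A_x$. Then $\Abs{c_x}_{L^2}\le n_x/\eta$ and $\Abs{g_x}_2\le n_x$. The resolvent identity gives
\[
S(x,y)=\ip{g_x}{A_x-A_y}-\int_\Omega\tr\big(c_x^\dag(\rho_x-\rho_y)b_y\big).
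\]
By \cref{lem:quad} with $C=\diag(I,0)$, we get $S+S^*=\kappa_0+\kappa_0^*$ for $\kappa_0=\ip{g_x}{A_x-A_y}-\Lambda[c,b]+\Lambda[b,c]$. Dividing the vectors that depend on $x$ by $n_x$, and those that depend on $y$ by $n_y\ge\sqrt\delta$, we obtain
\[
\adv{\kappa_0/(n_xn_y)}\le\delta^{-1/2}+2\sqrt2/\eta=O(r/\delta).
\]
Since $1/(n_x^2+n_y^2)=\ip{e_x}{e_y}/(2n_xn_y)$, \cref{lem:gen} prepares $\chi_x$ with $O(r/\delta)$ queries. Measuring $\chi_x$ finds the summand $\sqrt\delta$ with probability $\delta/(\delta+t_x)$, and the preparation error changes this by at most $0.02$. A constant number of repetitions suffices.
\end{proof}

\begin{theorem}[Trace distance estimation]\label{thm:td}
If $\min\{\tau_r(\rho),\tau_r(\sigma)\}\le\eps/8$, then $O(r/\eps)$ queries suffice to estimate $\T(\rho,\sigma)$ to within $\eps$ with probability at least $2/3$.
\end{theorem}
\begin{proof}
Apply \cref{lem:select} with $\delta=\eps/8$, and suppose that it succeeds. Write $t=t_x$.

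If the estimate is at least $4/15$, then $t<4\delta$. An eigenvalue of $\rho$ that is at least $\eta$ contributes at least $\eta/2$ to $t$, so there are at most $8r$ of them. A smaller eigenvalue contributes at least half its value. Hence $\tau_{8r}(\rho)\le8\delta=\eps$, and we run \cref{thm:designated} with rank parameter $8r$.

Otherwise $t>2\delta$. Since $t\le r\eta+\tau_r(\rho)$, we have $\tau_r(\rho)>\delta$. Thus $\tau_r(\sigma)\le\delta$, and we run \cref{thm:designated} with the states exchanged. The total failure probability is at most $0.2$.
\end{proof}

\subsection{Square Root Fidelity}\label{sec:fi}

We use the reduction from fidelity to trace distance that goes back to Watrous \cite{Wat02}.

\begin{theorem}[Square root fidelity estimation]\label{thm:fi}
If $\tau_r(\rho),\tau_r(\sigma)\le\eps$, then $O(r/\eps)$ queries suffice to estimate $\F(\rho,\sigma)$ to within $\eps$ with probability at least $2/3$.
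\end{theorem}
\begin{proof}
Pad the environments to a common dimension. The states $(\ket0\ket A\pm\ket1\ket B)/\sqrt2$ can be prepared with $O(1)$ queries. Let $\rho_\pm$ be their reduced states on the new qubit and the environment. Then
\[
\rho_+-\rho_-=\begin{pmatrix}0&A^{\mathsf T}\overline B\\ B^{\mathsf T}\overline A&0\end{pmatrix},\qquad\text{so}\qquad \T(\rho_+,\rho_-)=\Abs{A^\dag B}_1=\F(\rho,\sigma).
\]
The state $\rho_+$ has the same nonzero eigenvalues as $(\rho+\sigma)/2$. Hence $\tau_{2r}(\rho_+)\le(\tau_r(\rho)+\tau_r(\sigma))/2\le\eps$, and \cref{thm:designated} applies.
\end{proof}

\section{Query Lower Bounds}\label{sec:lower}

Let $d=2h\ge4$. We consider two distributions on matrices $Z\in\C^{d\times d}$ with $\Abs Z_2=1$.
\begin{itemize}
\item $\pi_0$: $Z=U\Pi V/\sqrt h$, where $U,V$ are independent Haar-random unitaries and $\Pi$ projects onto the first $h$ coordinates.
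\item $\pi_1$: $Z$ is uniform on the unit sphere.
\end{itemize}
Let $\Phi=I/\sqrt d$, and let $U_\Phi$ be a fixed unitary that prepares $\ket{0,\Phi}\in\C^2\otimes\C^d\otimes\C^d$. For $\alpha\in(0,1]$ and $\alpha'=\sqrt{1-\alpha^2}$, define the unitary
\begin{equation}\label{eq:oracle}
O_Z=\Big(I+\alpha\big(\ket{1,Z}\bra{0,\Phi}-\ket{0,\Phi}\bra{1,Z}\big)-(1-\alpha')\big(\ket{0,\Phi}\bra{0,\Phi}+\ket{1,Z}\bra{1,Z}\big)\Big)U_\Phi .
\end{equation}
It prepares $\alpha'\ket{0,\Phi}+\alpha\ket{1,Z}$.

\begin{theorem}[Distinguishing the ensembles]\label{thm:dist}
Suppose that an algorithm with query access to $O_Z$ accepts with average probability at most $1/25$ for $Z\sim\pi_0$, and at least $24/25$ for $Z\sim\pi_1$. Then it makes $\Omega(d/\alpha)$ queries.
\end{theorem}

\subsection{Polynomials and Young Diagrams}

We use the following standard facts \cite{GW09,Mac95}. For a highest weight $\lambda$ of $U(d)$, let $Y_\lambda$ be the irreducible unitary representation, $D_\lambda$ its dimension, and $\cH_\lambda$ the span of its matrix entries. The $\cH_\lambda$ are pairwise inequivalent irreducible representations of $U(d)\times U(d)$.

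If $\lambda$ is a partition, then $Y_\lambda$ is polynomial and extends to all $d\times d$ matrices. The sum of these $\cH_\lambda$ is the space of polynomials in the entries of $Z$. Throughout, \emph{polynomial} excludes complex conjugates. A polynomial in only $h$ columns, or only $h$ rows, involves only partitions with at most $h$ rows. By Pieri's rule, $Z\otimes Y_\lambda(Z)$ is equivalent to $\bigoplus_\square Y_{\lambda+\square}(Z)$ under a fixed unitary, where $\square$ ranges over the boxes that can be added to $\lambda$.

Let $\pi$ be a compactly supported distribution that is invariant under left and right multiplication by unitaries, and let $m_\lambda=\mathbb E_\pi\Abs{Y_\lambda(Z)}_2^2$. By Schur orthogonality, the entries of the matrices $Y_\lambda$ are orthogonal in $L^2(\pi)$, with squared norms $m_\lambda/D_\lambda^2$. For $f\in\cH_\lambda$, let $(Zf)_\square$ be the component of the matrix-valued function $Zf(Z)$ in $\C^{d\times d}\otimes\cH_{\lambda+\square}$. If $m_\lambda>0$, then
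\begin{equation}\label{eq:branch}
\Abs{(Zf)_\square}^2=\frac{m_{\lambda+\square}}{m_\lambda}\Abs f^2 .
\end{equation}
Indeed, $\Abs{(Zf)_\square}^2/\Abs f^2$ is constant on $\cH_\lambda$ by Schur's lemma. Summing over the entries $f$ of $Y_\lambda$ and using Pieri's rule identifies the constant. For Haar measure on $U(d)$, \cref{eq:branch} holds for all highest weights, with $m_\lambda=D_\lambda$.

Now let $\lambda$ be a partition of $n<h$, and let $\dim\lambda$ be its number of standard tableaux. The content of a box is its column index minus its row index. We write $c$ for the contents of the boxes of $\lambda$, and $x$ for the content of an added box $\square$. We have $\Abs{Y_\lambda(Z)}_2^2=s_\lambda(ZZ^\dag)$ and $s_\lambda(1^k)=\frac{\dim\lambda}{n!}\prod_c(k+c)$, where $s_\lambda$ is the Schur polynomial. Therefore
\begin{equation}\label{eq:m}
m^0_\lambda=\frac{\dim\lambda}{n!}\prod_c\Big(1+\frac ch\Big),\qquad
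m^1_\lambda=\frac{\dim\lambda}{n!}\cdot\frac{\prod_c(d+c)^2}{d^2(d^2+1)\cdots(d^2+n-1)}
\end{equation}
for $\pi_0$ and $\pi_1$, respectively. For the second formula, note that $\mathbb E_{\pi_1}(\ket Z\bra Z)^{\otimes n}$ is maximally mixed on the symmetric subspace, so $\dim\lambda\cdot m^1_\lambda=D_\lambda^2/\binom{d^2+n-1}n$. With $p_\square=\dim(\lambda+\square)/((n+1)\dim\lambda)$, the ratios $q^b_\square=m^b_{\lambda+\square}/m^b_\lambda$ are
\begin{equation}\label{eq:q}
q^0_\square=p_\square\Big(1+\frac{2x}d\Big),\qquad q^1_\square=p_\square\,\frac{(d+x)^2}{d^2+n}.
\end{equation}
Finally, Kerov's formula for the transition measure \cite{Ker93} reads
\[
\sum_\square\frac{p_\square}{z-x}=\frac1z\prod_c\frac{(z-c)^2}{(z-c)^2-1}.
\]
Comparing the coefficients of $z^{-1}$ and $z^{-5}$ gives
\begin{equation}\label{eq:kerov}
\sum_\square p_\square=1,\qquad\sum_\square p_\square x^4=3\sum_cc^2+\frac{n(n+1)}2 .
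\end{equation}

\subsection{The Adversary Operator}

Let $\cL_b=L^2(\pi_b)$, and let $P_b$ project onto the closure of the polynomials in $\cL_b$. Let $\bZ\colon\cL_b\to\C^{d\times d}\otimes\cL_b$ be the isometry $f\mapsto Zf(Z)$. Operators on $\cL_b$ are extended by the identity to other tensor factors. Define
\[
\gamma(\lambda)=\max\Big\{0,\ 1-\frac{\abs\lambda}{n_0}-\frac1{n_0^2}\sum_cc^2\Big\},\qquad n_0=\frac d8 .
\]
Define $\Gamma\colon\cL_1\to\cL_0$ by $\Gamma f=\gamma(\lambda)\sqrt{m^1_\lambda/m^0_\lambda}\,f$ for $f\in\cH_\lambda$ with $\gamma(\lambda)>0$, and let $\Gamma$ vanish on the orthogonal complement of these spaces. On $\cH_\lambda$ it is $\gamma(\lambda)$ times a unitary. So $\Abs\Gamma=1$, $\Gamma1=1$, and $\Gamma^\dag$ has the same form with $0$ and $1$ exchanged.

\begin{lemma}[Polynomial part]\label{lem:poly}
Both $(\bZ\Gamma-\Gamma\bZ)P_1$ and $(\bZ\Gamma^\dag-\Gamma^\dag\bZ)P_0$ have operator norm $O(1/d)$.
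\end{lemma}
\begin{proof}
The first operator intertwines the actions of $U(d)\times U(d)$. Its norm is thus the supremum of its norms on the spaces $\cH_\lambda$. By \eqref{eq:branch}, the squared norm on $\cH_\lambda$ is
\begin{equation}\label{eq:comm}
\sum_\square\Big(\gamma(\lambda)\sqrt{q^0_\square}-\gamma(\lambda+\square)\sqrt{q^1_\square}\Big)^2
\end{equation}
if $\gamma(\lambda)>0$. It is zero otherwise, because adding a box does not increase $\gamma$.

Suppose that $\gamma(\lambda)>0$. Then $\abs x\le n<d/8$, and \eqref{eq:kerov} gives $\sum_\square p_\square x^4\le4n_0^2$. For $\abs t\le1/8$ we have $0\le1+t-\sqrt{1+2t}\le t^2$. With $t=x/d$, \cref{eq:q} gives
\[
\Big\lvert\sqrt{q^0_\square}-\sqrt{q^1_\square}\Big\rvert\le\sqrt{p_\square}\,\frac{x^2+n}{d^2},\qquad \sqrt{q^b_\square}\le2\sqrt{p_\square}.
\]
Also $\abs{\gamma(\lambda)-\gamma(\lambda+\square)}\le1/n_0+x^2/n_0^2$. Hence \eqref{eq:comm} is
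\[
O\Big(\sum_\square p_\square\Big(\frac1{d^2}+\frac{x^4}{d^4}\Big)\Big)=O(d^{-2}).
\]
For the second operator, exchange $q^0$ and $q^1$.
\end{proof}

\begin{lemma}[Leakage]\label{lem:leak}
For $b\in\{0,1\}$, we have $\Abs{P_b\bZ(I-P_b)}\le4/d$.
\end{lemma}
\begin{proof}
We bound the adjoint. Let $f=(f_a)$ be a family of polynomials indexed by the $d^2$ matrix positions $a$, and let $F=\bZ^\dag f=\sum_a\overline{Z_a}f_a$. We must show that $\Abs{(I-P_b)F}\le4\Abs f/d$.

\medskip\noindent\textbf{Case $b=1$.}
By invariance under a global phase, different degrees contribute orthogonally. So let every $f_a$ be homogeneous of degree $n$. Let $T_a$ be multiplication by $Z_a$ on polynomials. From the norms of monomials on the sphere, $T_a^\dag=\partial_a/(d^2+n-1)$ on degree $n$. Thus, on degree $n$,
\[
T_{a'}^\dag T_a=\frac{\delta_{aa'}+Z_a\partial_{a'}}{d^2+n},\qquad T_aT_{a'}^\dag=\frac{Z_a\partial_{a'}}{d^2+n-1}.
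\]
We have $\Abs F^2=\sum_{a,a'}\ip{f_a}{T_{a'}^\dag T_af_{a'}}$ and $\Abs{P_1F}^2=\sum_{a,a'}\ip{f_a}{T_aT_{a'}^\dag f_{a'}}$. Therefore
\[
\Abs F^2=\frac{\Abs f^2+(d^2+n-1)\Abs{P_1F}^2}{d^2+n}\le\frac{\Abs f^2}{d^2}+\Abs{P_1F}^2 ,
\]
which gives $\Abs{(I-P_1)F}\le\Abs f/d$.

\medskip\noindent\textbf{Case $b=0$.}
View $\cL_0$ as a subspace of $L^2(U(d)\times U(d))$. Let $Q_U$ and $Q_V$ be the commuting projections onto the closures of the functions that are polynomial in $U$ and in $V$, respectively. A function of $Z$ is invariant under
\[
(U,V)\mapsto\big(U\diag(g,g'),\ \diag(g^\dag,g'')V\big),\qquad g,g',g''\in U(h),
\]
and $Q_UQ_V$ commutes with this action. An invariant polynomial depends only on the first $h$ columns of $U$ and the first $h$ rows of $V$. By the first fundamental theorem of invariant theory \cite{GW09}, it is then a polynomial in $U\Pi V$. So $Q_UQ_VF$ lies in the range of $P_0$, and
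\begin{equation}\label{eq:two}
\Abs{(I-P_0)F}\le\Abs{(I-Q_U)F}+\Abs{(I-Q_V)F}.
\end{equation}

We bound the first term; the second is symmetric. In $L^2(U(d))$, let $\mathcal K$ be the closed sum of the $\cH_\lambda$ over partitions with at most $h$ rows. Consider the intertwiner that sends a function $\phi$ orthogonal to all polynomials to the component of $U\phi(U)$ in $\C^{d\times d}\otimes\mathcal K$. It vanishes on $\cH_\nu$ unless $\nu=\lambda-(0,\dots,0,1)$ for such a partition $\lambda$. In that case, by \eqref{eq:branch} and Weyl's dimension formula, its squared norm on $\cH_\nu$ is
\[
\frac{D_\lambda}{D_\nu}=\prod_{i<d}\frac{\lambda_i+d-i}{\lambda_i+d-i+1}\le\prod_{h<i<d}\frac{d-i}{d-i+1}=\frac1h .
\]
Taking adjoints, for all $g_{il}\in\mathcal K$,
\begin{equation}\label{eq:haar}
\Big\lVert(I-Q_U)\sum_{i,l}\overline{U_{il}}\,g_{il}\Big\rVert^2\le\frac1h\sum_{i,l}\Abs{g_{il}}^2 .
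\end{equation}
Now $F=h^{-1/2}\sum_i\sum_{l\le h}\overline{U_{il}}\,g_{il}$, where $g_{il}=\sum_e\overline{V_{le}}f_{ie}$. For fixed $V$, each $g_{il}$ is a polynomial in the first $h$ columns of $U$, so it lies in $\mathcal K$. Moreover $\sum_{i,l\le h}\abs{g_{il}}^2\le\sum_{i,e}\abs{f_{ie}}^2$ pointwise. Applying \eqref{eq:haar} and averaging over $V$ gives $\Abs{(I-Q_U)F}\le\Abs f/h$. So \eqref{eq:two} is at most $2\Abs f/h=4\Abs f/d$.
\end{proof}

\begin{proof}[Proof of \cref{thm:dist}]
Since $\Gamma=\Gamma P_1$, we have $(\bZ\Gamma-\Gamma\bZ)(I-P_1)=-\Gamma P_1\bZ(I-P_1)$, and similarly for $\Gamma^\dag$. By \cref{lem:poly,lem:leak}, and after taking an adjoint,
\[
\Abs{\bZ\Gamma-\Gamma\bZ}=O(1/d),\qquad\Abs{\bZ^\dag\Gamma-\Gamma\bZ^\dag}=O(1/d).
\]
Let $\mathbf O$ denote multiplication by $O_Z$. In \eqref{eq:oracle}, the terms that depend on $Z$ are $\bZ$, $\bZ^\dag$ and $\bZ\bZ^\dag$, composed with fixed contractions. Their coefficients have absolute values $\alpha$, $\alpha$ and $1-\alpha'\le\alpha$. Hence $\Abs{\mathbf O\Gamma-\Gamma\mathbf O}=O(\alpha/d)$. The same bound follows for inverse and controlled queries.

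Defer all measurements to the end. The state of the algorithm after $t$ queries is a function of $Z$. It defines a unit vector $\Psi_t^b\in\mathcal A\otimes\cL_b$, where $\mathcal A$ is the workspace. Put $W_t=\ip{\Psi_t^0}{\Gamma\Psi_t^1}$. Initially $W_0=\ip1{\Gamma1}=1$. Input-independent unitaries commute with $\Gamma$, so each query changes $W_t$ by $O(\alpha/d)$.

The accepting projector $\Pi_{\rm acc}$ also commutes with $\Gamma$. After the last query $Q$ and the final unitary,
\[
\abs{W_Q}\le\Abs{\Pi_{\rm acc}\Psi^0_Q}+\Abs{(I-\Pi_{\rm acc})\Psi_Q^1}\le\tfrac25 .
\]
Thus $Q=\Omega(d/\alpha)$.
\end{proof}

\subsection{Trace Distance and Square Root Fidelity}

\begin{theorem}[Query lower bounds]\label{thm:lower}
Let $r\ge1$ and $0<\eps\le1/3000$. Estimating $\T(\rho,\sigma)$ or $\F(\rho,\sigma)$ to within $\eps$ with probability at least $2/3$ needs $\Omega(r/\eps)$ queries, even if both states have rank at most $r$ and $\sigma$ is known.
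\end{theorem}
\begin{proof}
For $r$ below any fixed constant, this is the pure-state bound \cite[Theorems 5.2 and 5.4]{Wan24}, whose hard instances have one known state. So let $r$ be large, and let $d$ be the largest even integer not exceeding $r$.

Put $L(Z)=\Abs Z_1/\sqrt d\le1$. Under $\pi_0$, we have $L=1/\sqrt2<0.708$. Under $\pi_1$, the matrix $Z$ is a normalized complex Gaussian matrix. By the quarter-circle law \cite{BS10}, $L$ converges in probability to
\[
\frac1\pi\int_0^2t\sqrt{4-t^2}\,dt=\frac8{3\pi}>0.848 .
\]
So for large $d$, we have $L\ge0.84$ with probability at least $0.99$.

Take $\alpha=30\eps\le1/100$. The oracle $O_Z$ prepares a purification of
\[
\rho_Z=\begin{pmatrix}\alpha'^2I/d&\alpha\alpha'Z^\dag/\sqrt d\\ \alpha\alpha'Z/\sqrt d&\alpha^2ZZ^\dag\end{pmatrix},
\]
which has rank at most $d$. Let $\sigma_j=\ket j\bra j\otimes I/d$ for $j\in\{0,1\}$. Then $\F(\rho_Z,\sigma_1)=\alpha L$. The off-diagonal part of $\rho_Z-\sigma_0$ has trace norm $2\alpha\alpha'L$, and its block-diagonal part has trace norm $2\alpha^2$. Hence
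\[
\abs{\T(\rho_Z,\sigma_0)-\alpha L}\le\alpha^2+\alpha(1-\alpha')\le2\alpha^2 .
\]
An $\eps$-accurate estimate of either quantity, divided by $\alpha$, thus gives $L$ to within $1/30+0.02<0.054$. Take the median of a constant number of runs to reduce the failure probability to $0.01$, and accept if the resulting estimate of $L$ exceeds $0.774$. This test meets the assumption of \cref{thm:dist}. It therefore uses $\Omega(d/\alpha)=\Omega(r/\eps)$ queries.
\end{proof}

\begin{corollary}[Entropy estimation]\label{cor:entropy}
Estimating $-\tr(\rho\ln\rho)$ for a $d$-dimensional state to within $1/20$ with probability at least $2/3$ needs $\Omega(d)$ queries.
\end{corollary}
\begin{proof}
We may assume that $d$ is large and even. For $\alpha=1$, the oracle $O_Z$ prepares a purification of $ZZ^\dag$. Under $\pi_0$ the entropy is $\ln d-\ln2$. Under $\pi_1$ it is $\ln d-\frac12+o(1)$ in probability, by the Marchenko--Pastur law and the convergence of the largest eigenvalue \cite{BS10}. Since $\ln2-\frac12>0.19$, \cref{thm:dist} applies after a constant number of repetitions.
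\end{proof}

\end{document}
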